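\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\MM{\mathbb{M}}
\def\II{\mathbb{I}}
\def\e{\epsilon}
\def\GL{\mathrm{GL}}
\def\Leb{\mathrm{Leb}}
\def\tB{\widetilde B}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Products of matrices with an arbitrary scaling factor]{Products of non-stationary random matrices with an arbitrary scaling factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\beta>1$ and let $M$ be a periodic or quasi-periodic function with values in $\GL_d(\CC)$. We consider the products
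$$P_n(x)=M(\beta^{n-1}x)\cdots M(\beta x)M(x).$$
Theorems of Furstenberg--Kesten and Oseledec type were known for Pisot numbers $\beta$, under a positivity or bunching condition. We prove them for every $\beta>1$, with no such condition, when $M$ is smooth and its frequencies lie in $\QQ(\beta)$. H\"older continuity suffices for all algebraic $\beta$, and for all other $\beta$ outside a set of Hausdorff dimension zero. In contrast, for every $\beta$ there is a continuous quasi-periodic $M$ for which $n^{-1}\log\|P_n(x)\|$ diverges almost everywhere. An application to multiperiodic functions is given.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Furstenberg and Kesten \cite{FK} gives the growth rate of a stationary product of random matrices. This paper deals with a product which is not stationary. Given $\beta>1$ and a $d\times d$ matrix function $M$ on $\RR$, uniformly almost periodic in the sense of Bohr, put
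$$P_n(x)=M(\beta^{n-1}x)\cdots M(\beta x)M(x).$$
The candidates for the Lyapunov exponents are the numbers $\lambda_1\ge\dots\ge\lambda_d\ge-\infty$ given by
$$\lambda_1+\dots+\lambda_p=\inf_{n\ge1}\frac1n\,\MM\log\|P_n^{\wedge p}\|.$$
Here $\MM$ is the Bohr mean, defined by truncation from below if the logarithm is unbounded. We call $M$ \emph{regular} if for Lebesgue almost every (a.e.) $x$
\begin{equation}\label{reg}
\lim_{n\to\infty}\frac1n\log\|P_n(x)^{\wedge p}\|=\lambda_1+\dots+\lambda_p\qquad(1\le p\le d).
\end{equation}
The upper bound in \eqref{reg} always holds, by uniform distribution. The problem is the lower bound.

Fan, Saussol and Schmeling \cite{FSS} proved a Kingman theorem and an Oseledec theorem in this setting under a hypothesis of ``joint periods''. They verified it when $\beta$ is a Pisot number, the entries of $M$ are $\alpha$-H\"older functions $f(\beta^jx)$ with $f$ of period $1$, and one of two further conditions holds. Either every entry is zero or bounded below by a positive constant, or
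\begin{equation}\label{bunch}
\rho^\alpha\sup_x\|M(x)\|\,\|M(x)^{-1}\|<1,
\end{equation}
where $\rho$ is the largest modulus of the other conjugates of $\beta$. Scalar averages along $(\beta^nx)$ are treated for every $\beta$ by Baake, Haynes and Lenz \cite{BHL}. The matrix products occur, with non-Pisot $\beta$, in the spectral theory of substitutions \cite{BGM,BS}, where they are handled through upper exponents. Almost every point of suitable curves is known to be Oseledec generic for the Kontsevich--Zorich cocycle \cite{CE,FSU}. We know of no earlier general result of the form \eqref{reg} beyond Pisot numbers.

We consider quasi-periodic functions
$$M(x)=A(\omega_1x,\dots,\omega_sx),$$
where $A$ is a continuous matrix function on $\TT^s=\RR^s/\ZZ^s$ and the \emph{frequencies} $\omega_i$ are non-zero reals. We say that $M$ is \emph{$\beta$-adapted} if all $\omega_i\in\QQ(\beta)$. This includes the $1$-periodic functions and the $\beta$-adapted functions of \cite{FSS}.

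\medskip
\noindent{\bf Theorem A.} {\it Let $\beta>1$ be any real number and let $A:\TT^s\to\GL_d(\CC)$ be $C^\infty$. If $M$ is $\beta$-adapted, then it is regular. If $\beta$ is transcendental, then $M$ is regular whatever its frequencies.}
\medskip

To state the result for H\"older functions, let
$$\Lambda(\ell)=\Big\{\sum_{i=1}^s\sum_{j=0}^{\ell-1}k_{ij}\omega_i\beta^j:\ k_{ij}\in\ZZ,\ |k_{ij}|\le e^\ell\Big\},\qquad
\Delta(\ell)=\max_{0\ne\xi\in\Lambda(\ell)}\log^+\frac1{|\xi|}.$$

\noindent{\bf Theorem B.} {\it Let $A$ be H\"older continuous. Then $M$ is regular in each of the following cases.

{\rm(i)} The numbers $\beta,\omega_1,\dots,\omega_s$ are algebraic, and either $\det M(x)\ne0$ a.e.\ or $A$ is real analytic.

{\rm(ii)} The number $\beta$ is transcendental, $A$ takes values in $\GL_d(\CC)$, and $\Delta(\ell)\le e^{o(\ell)}$.

\noindent For $\beta$-adapted $M$, the condition on $\Delta$ holds for all transcendental $\beta$ outside a set $\mathcal E$ of Hausdorff dimension zero which does not depend on $M$.}
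\medskip

One might hope that \eqref{reg} holds for every uniformly almost periodic $M$. This is false for every $\beta$, and in Theorems A and B the regularity of $A$ cannot be reduced to continuity.

\medskip
\noindent{\bf Theorem C.} {\it For every $\beta>1$ there are a quadratic irrational $\omega$ and a continuous $A:\TT^2\to\GL_2(\CC)$ such that $M(x)=A(x,\omega x)$ satisfies
$$\liminf_{n\to\infty}\frac1n\log\|P_n(x)\|\le0.4,\qquad\limsup_{n\to\infty}\frac1n\log\|P_n(x)\|\ge0.6\qquad\text{a.e.}$$}

We do not know whether H\"older continuity suffices when $\beta\in\mathcal E$. Nor do we treat algebraic $\beta$ with arbitrary frequencies.

The motivation of \cite{FSS} was a conjecture in \cite{JRS} on the growth of \emph{multiperiodic functions}, that is, solutions of
\begin{equation}\label{multi}
F(x)=\sum_{j=1}^df_j(x/\beta^j)F(x/\beta^j).
\end{equation}
The next theorem removes the Pisot and bunching conditions from the existence statement in \cite[Theorem C]{FSS}.

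\medskip
\noindent{\bf Theorem D.} {\it Let $F$ solve \eqref{multi}, where the $f_j$ are $1$-periodic and H\"older. Suppose that $\beta$ is algebraic and $f_d\neq0$ a.e.; or that $f_d$ has no zero and $\beta\notin\mathcal E$; or that $f_d$ has no zero and the $f_j$ are $C^\infty$. Then
$$\lim_{n\to\infty}\frac1n\log\sum_{j=0}^{d-1}|F(\beta^{n-j}x)|$$
exists in $[-\infty,\infty)$ for a.e.\ $x$. If, in the last case, $\beta$ is transcendental and $F\not\equiv0$ is $C^\infty$, then the limit is a.e.\ equal to a finite constant.}
\medskip

Section~\ref{s2} introduces a stationary model. In Section~\ref{s3} we compare blocks of $P_n$ with this model and glue them by the avalanche principle of Goldstein and Schlag \cite{GS} (see also \cite{DK}); this proves Theorem B(i). Section~\ref{s4} contains the proofs of Theorem B(ii) and Theorem A. It uses an invariant subbundle in the manner of Furstenberg and Kifer \cite{FKi}, and a control of high derivatives suggested by Yomdin's theory \cite{Y}. Theorem C, proved in Section~\ref{s5}, combines Herman's subharmonicity argument \cite{H} with the exchange of directions due to Ma\~n\'e and Bochi \cite{Bo}. Theorem D is proved in Section~\ref{s6}.

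\section{The stationary model and Oseledec theorem}\label{s2}

\subsection{The hull}
Let $\Gamma\subset\RR$ be a countable group containing the $\omega_i$, with $\beta\Gamma=\Gamma$. Let $X$ be its compact dual group and $m$ the Haar probability on $X$. For $y\in\RR$ let $\iota y\in X$ be the character $\xi\mapsto e^{2\pi i\xi y}$. We write $z+y$ for $z+\iota y$. The flow $z\mapsto z+y$ is uniquely ergodic. The automorphism $T$ dual to multiplication by $\beta$ is ergodic, and
$$T(z+y)=Tz+\beta y.$$
We have $M=B\circ\iota$ for a continuous matrix function $B$ on $X$. Put $B_n(z)=B(T^{n-1}z)\cdots B(z)$, so that $P_n=B_n\circ\iota$. The $\lambda_i$ are the Lyapunov exponents of $B$ over $(X,T,m)$.

All norms are Euclidean or the associated operator norms. We fix $K\ge1$ bounding $\|B\|$, and also $\|B^{-1}\|$ when $B$ takes values in $\GL_d(\CC)$.

Call $z$ \emph{generic} if $(T^nz)_{n\ge0}$ is equidistributed for $m$. This holds for $m$-a.e.\ $z$. It also holds for $z=\iota x$ for a.e.\ $x$, because $(\xi\beta^nx)$ is uniformly distributed modulo $1$ for a.e.\ $x$ when $\xi\neq0$ \cite[Ch.~1, \S4]{KN}. The following standard bound applies to any continuous matrix function on $X$.

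\begin{lemma}\label{upper}
If $z$ is generic and $\mu>\lambda_1$, then $\log\|B_j(T^iz)\|\le\mu j+o(n)$, uniformly for $i,j\ge0$ with $i+j\le n$.
\end{lemma}

\begin{proof}
Choose $\ell$ and $R$ so that the continuous function $\phi=\max(\ell^{-1}\log\|B_\ell\|,-R)$ has integral less than $\mu$. Cut the product into blocks of length $\ell$ in the $\ell$ possible ways and average. This gives
$$\log\|B_j(T^iz)\|\le\sum_{t=i}^{i+j-1}\phi(T^tz)+O(1)=j\int\phi\,dm+o(n).\qedhere$$
\end{proof}

\subsection{Oseledec theorem}
The hypotheses of Theorems A and B pass to the exterior powers of $M$. By Lemma~\ref{upper}, it is therefore enough to prove
\begin{equation}\label{goal}
\liminf_{n\to\infty}\frac1n\log\|P_n(x)\|\ge\lambda_1\qquad\text{a.e.}
\end{equation}
We may assume that $\lambda_1$ is finite. If $p$ is its multiplicity, then $M^{\wedge p}$ has the simple top exponent $p\lambda_1$, and $\|P_n^{\wedge p}\|\le\|P_n\|^p$. So we may also assume, when convenient, that $\lambda_1>\lambda_2$ (with $\lambda_2=-\infty$ if $d=1$).

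For a bounded sequence of matrices, the existence of the limits in \eqref{reg} implies the conclusions of Oseledec's theorem \cite[Proposition 1.3]{Ru}. This gives the following.

\begin{corollary}\label{ose}
If $M$ is regular, then for a.e.\ $x$ the sequence $(P_n(x)^*P_n(x))^{1/2n}$ converges to a matrix with eigenvalues $e^{\lambda_1},\dots,e^{\lambda_d}$. For every $v\ne0$, the sequence $n^{-1}\log|P_n(x)v|$ converges to one of the $\lambda_i$.
\end{corollary}

\section{When $\beta$ is an algebraic number}\label{s3}

In this section $A$ is $\alpha$-H\"older and $\lambda:=\lambda_1>\lambda_2$. The arithmetic of $\beta$ is used only in Section~\ref{s33}.

\subsection{A gluing lemma}
We need an avalanche principle for blocks of varying length.

\begin{lemma}\label{aval}
Let $g_0,g_1,\dots$ be non-zero matrices and let $\theta_{-1},\theta_0,\ldots\in(0,1]$. Suppose that for all $k\ge0$
$$\|g_{k+1}g_k\|\ge\theta_k\|g_{k+1}\|\|g_k\|,\qquad\|g_k^{\wedge2}\|\le\tfrac1{20}\theta_{k-1}\theta_k\|g_k\|^2.$$
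Then $\|g_n\cdots g_0\|\ge\prod_{k=0}^n\frac12\theta_{k-1}\|g_k\|$ for all $n$.
\end{lemma}

\begin{proof}
Normalize $\|g_k\|=1$. By the singular value decomposition, $g_k=u_kv_k^*+r_k$ with unit vectors $u_k,v_k$, where $u_k^*r_k=0$ and $\|r_k\|=\|g_k^{\wedge2}\|$. Hence
$$|v_{k+1}^*u_k|\ge\theta_k-\|r_k\|-\|r_{k+1}\|\ge0.9\,\theta_k.$$
Let $y$ be a unit vector with $a=|v_k^*y|\ge\theta_{k-1}/2$. Then $\|r_k\|\le0.1\,\theta_ka$, so that
$$a\le|g_ky|\le1.1\,a,\qquad|v_{k+1}^*g_ky|\ge0.8\,\theta_ka\ge\tfrac12\theta_k|g_ky|.$$
The lemma follows by induction, starting from $y=v_0$.
\end{proof}

\subsection{From the hull to the line}
Fix $0<\e<\min(1,(\lambda_1-\lambda_2)/20)$. For a matrix $g$ put
$$b_\ell(g)=\max\Big\{\frac{e^{(\lambda-\e)\ell}}{\|g\|},\ \frac{\|g\|}{e^{(\lambda+\e)\ell}},\ \frac{\|g^{\wedge2}\|}{e^{(2\lambda-20\e)\ell}}\Big\},\qquad\phi_\ell=\min\big(1,(b_\ell-1)^+\big).$$

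\begin{lemma}\label{fejer}
There are an integer $C_0$ and trigonometric polynomials $Q_\ell$ on $X$, with frequencies in $\Lambda(C_0\ell)$, such that $0\le Q_\ell\le1$ and $|Q_\ell-\phi_\ell\circ B_\ell|\le e^{-\ell}$.
\end{lemma}

\begin{proof}
On $\{\|g\|\le K^\ell\}$ the function $\phi_\ell$ is Lipschitz with constant $e^{O(\ell)}$. So $\phi_\ell(A(t_{\ell-1})\cdots A(t_0))$ is $\alpha$-H\"older with constant $e^{O(\ell)}$ in each of its $s\ell$ scalar variables. Its Fej\'er mean of order $H$ in every variable takes values in $[0,1]$ and approximates it within $s\ell e^{O(\ell)}H^{-\alpha/2}$. Take $H=\lfloor e^{C_0\ell}\rfloor$ with $C_0$ large, and substitute the characters $\omega_i\beta^j$ of $X$ for the variables.
\end{proof}

We shall use the following condition on ranks.

\smallskip
\noindent(R) There are $n_*$ and $d_*$ such that $\operatorname{rank}P_n(x)=d_*$ for all $n\ge n_*$ and a.e.\ $x$.
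\smallskip

\noindent It holds if $\det M\ne0$ a.e. It also holds if $A$ is analytic: the rank of $P_n$ then equals its maximum off a discrete set, and this maximum does not increase with $n$.

\begin{proposition}\label{transfer}
Assume {\rm(R)}. Let $(n_k)$ be positive integers such that $\ell_k=n_{k+1}-n_k$ tends to infinity, and such that $\ell_k\le\ell_{k+1}\le2\ell_k$ and $\ell_k\le\e n_k$ for large $k$. Suppose that both $L_k=\ell_k$ and $L_k=\ell_k+\ell_{k+1}$ satisfy
\begin{gather}
\Delta(C_0L_k)\le\tfrac12n_k\log\beta\quad\text{for large }k,\label{sep}\\
\sum_k\Big(e^{-L_k}+\int Q_{L_k}\,dm\Big)<\infty.\label{summ}
\end{gather}
Then $\liminf n^{-1}\log\|P_n(x)\|\ge\lambda-C\e$ a.e., where $C$ depends only on $K$ and $\lambda$.
\end{proposition}

\begin{proof}
The function $\psi(x)=(\sin\pi x/\pi x)^2$ is positive a.e., has integral $1$, and has Fourier transform vanishing outside $(-1,1)$. By \eqref{sep}, the non-zero frequencies of $Q_{L_k}(T^{n_k}\iota x)$ have modulus at least $1$ for large $k$. Hence
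$$\int_\RR Q_{L_k}(T^{n_k}\iota x)\psi(x)\,dx=\int Q_{L_k}\,dm.$$
By \eqref{summ}, the series $\sum_k\phi_{L_k}(P_{L_k}(\beta^{n_k}x))$ converges a.e. So for a.e.\ $x$ the matrices $g_k=P_{\ell_k}(\beta^{n_k}x)$ eventually satisfy $b_{\ell_k}(g_k)\le2$ and $b_{\ell_k+\ell_{k+1}}(g_{k+1}g_k)\le2$. These inequalities give
$$\frac{\|g_{k+1}g_k\|}{\|g_{k+1}\|\|g_k\|}\ge\frac18e^{-6\e\ell_k},\qquad\frac{\|g_k^{\wedge2}\|}{\|g_k\|^2}\le8e^{-18\e\ell_k}.$$
Thus Lemma~\ref{aval} applies with $\theta_k=e^{-7\e\ell_k}$ from some index $i=i(x)$ on. It yields
$$\log\|P_{n_k-n_i}(\beta^{n_i}x)\|\ge(\lambda-8\e)n_k-o(n_k)\qquad(k\to\infty).$$

By (R), for a.e.\ $x$ the matrices $P_{n_*}(\beta^{n_i}x)$ and $P_{n_i+n_*}(x)=P_{n_*}(\beta^{n_i}x)P_{n_i}(x)$ have the same rank, hence the same range. So there is a matrix $R$ such that $P_{n-n_i}(\beta^{n_i}x)=P_n(x)R$ for all $n\ge n_i+n_*$. The same lower bound therefore holds for $\log\|P_{n_k}(x)\|$. Finally, for $n_k\le n\le n_{k+1}$ we have $\|P_n\|\ge K^{-\ell_k}\|P_{n_{k+1}}\|$ and $\ell_k\le\e n$.
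\end{proof}

\subsection{Proof of Theorem B(i)}\label{s33}
Let $a\ge1$ be an integer such that $a\beta$ and the $a\omega_i$ are algebraic integers. If $0\ne\xi\in\Lambda(\ell)$, then $a^\ell\xi$ is a non-zero algebraic integer in a fixed number field, and its conjugates have modulus at most $e^{O(\ell)}$. Its norm has modulus at least $1$, so $\Delta(\ell)=O(\ell)$.

Take $n_k=\lfloor(1+c)^k\rfloor$ with $c\in(0,\e)$ small, and let $L_k$ be either of the two sequences in Proposition~\ref{transfer}. For large $k$ we have $cn_k/2\le L_k\le3cn_k$. If $c$ is small enough, then \eqref{sep} holds, and for large $k$ the non-zero frequencies of
$$R_k=Q_{L_k}\circ T^{n_k}$$
have modulus between $\beta^{n_k/2}$ and $\beta^{2n_k}$. So there is $k_1$ such that, after discarding finitely many indices, $R_k$ and $R_{k'}$ are uncorrelated for $m$ whenever $|k-k'|\ge k_1$.

It remains to prove \eqref{summ}. By the Furstenberg--Kesten theorem on $X$, for $m$-a.e.\ $z$
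$$\log\|B_{L_k}(T^{n_k}z)\|\ge\log\|B_{n_k+L_k}(z)\|-\log\|B_{n_k}(z)\|=\lambda L_k+o(L_k).$$
Together with Lemma~\ref{upper} for $B$ and $B^{\wedge2}$, this shows that $\phi_{L_k}(B_{L_k}(T^{n_k}z))=0$ for large $k$. Hence $\sum_kR_k<\infty$ $m$-a.e.

On the other hand, since $0\le R_k\le1$, the partial sums $S_N$ of this series have variance at most $2k_1\int S_N\,dm$. If $\int S_N\,dm$ tended to infinity, Chebyshev's inequality would make $S_N$ tend to infinity in measure. This is a contradiction, so \eqref{summ} holds. Proposition~\ref{transfer} applies for every small $\e$, and \eqref{goal} follows. \qed

\begin{example}
The Fourier matrix of a primitive one-dimensional inflation rule with multiplier $\beta$ is a trigonometric polynomial \cite{BGM}. Its frequencies lie in $\QQ(\beta)$ once the tile lengths are normalized. Apply Theorem B(i) to its transpose. All Lyapunov exponents of the Fourier matrix cocycle then exist a.e.\ and equal the mean exponents, whether or not $\beta$ is a Pisot number, and even if the determinant vanishes identically.
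\end{example}

\section{When $\beta$ is a transcendental number}\label{s4}

\subsection{Slow subspaces}
In this section $\beta$ is transcendental and $A$ takes values in $\GL_d(\CC)$. Choose $\nu=(\nu_1,\dots,\nu_r)$, linearly independent over $\QQ(\beta)$, such that every $\omega_i$ lies in $\sum_a\ZZ[\beta]\nu_a$. Take $\Gamma=\bigoplus_a\ZZ[\beta^{\pm1}]\nu_a$. Then
$$X=(\TT^r)^\ZZ,\qquad\iota y=(\beta^jy\nu)_{j\in\ZZ},$$
and $T$ is the left shift. The coordinates $z_j$ are independent under $m$. For some $w\ge1$, the matrix $B(z)$ is a function of $z_0,\dots,z_w$, as regular as $A$.

Fix an exponent $\mu\in\{\lambda_1,\dots,\lambda_d\}$, and for every $z$ put
$$V(z)=\Big\{u\in\CC^d:\ \limsup_{n\to\infty}\frac1n\log|B_n(z)u|<\mu\Big\}.$$
This subspace is a Borel function of $(z_j)_{j\ge0}$. It is \emph{invariant}: $B(z)V(z)=V(Tz)$. By the two-sided Oseledec theorem \cite[Ch.~4]{V}, $V(z)$ has a.e.\ a non-zero invariant complement. On this complement $B_n$ expands, uniformly over unit vectors, at rate at least $\mu$, and its angle with $V$ is subexponential along the orbit. Consequently, for $m$-a.e.\ $z$,
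\begin{equation}\label{fast}
u_n\to u\notin V(z)\quad\Longrightarrow\quad\liminf_{n\to\infty}\frac1n\log\operatorname{dist}\big(B_n(z)u_n,V(T^nz)\big)\ge\mu.
\end{equation}

\begin{lemma}\label{finite}
Let $W$ be a measurable field of subspaces which is a.e.\ invariant and is a.e.\ a function of $z_0,\dots,z_{b-1}$ for some $b$. Then $W$ agrees a.e.\ with an everywhere invariant function of $z_0,\dots,z_{w-1}$ which is as regular as $B$.
\end{lemma}

\begin{proof}
We have $W(z)=B_b(T^{-b}z)W(T^{-b}z)$ a.e. The matrix depends on $z_{-b},\dots,z_{w-1}$, and $W(T^{-b}z)$ depends on $z_{-b},\dots,z_{-1}$. The left side does not depend on the negative coordinates, so by Fubini's theorem we may fix them at a typical value. Invariance extends to every point by continuity.
\end{proof}

For such a continuous $W$, let $\pi(z)$ be the orthogonal projection onto $W(z)^\perp$ and put $\tB_n(z)=\pi(T^nz)B_n(z)$. Then $\tB_{n+\ell}(z)=\tB_\ell(T^nz)\tB_n(z)$, and
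\begin{equation}\label{quot}
K^{-n}|u|\le|\tB_n(z)u|\le K^n|u|\qquad(u\perp W(z)).
\end{equation}
If $W\subset V$ a.e., then for $m$-a.e.\ $z$ the distance in \eqref{fast} is a lower bound for $|\tB_n(z)u_n|$.

\subsection{H\"older matrices}
For independent matrices the next estimate is a known consequence of the method of \cite{FKi}. We include a proof for our finitely dependent sequence.

\begin{proposition}\label{ldt}
For every $\e>0$ there are $C,c>0$ such that
$$m\big\{|n^{-1}\log\|B_n\|-\lambda_1|>\e\big\}\le Ce^{-cn}.$$
\end{proposition}

\begin{proof}
Choose $\ell\ge w$ with $\int\log\|B_\ell\|\,dm<(\lambda_1+\e/2)\ell$. The variables $\log\|B_\ell\circ T^{i\ell}\|$ with $i$ of a given parity are independent and bounded. Hoeffding's inequality gives the bound for deviations above $\lambda_1$.

For deviations below, take $\mu=\lambda_1$. Write $\sigma(z)=(z_0,\dots,z_{w-1})$, and let $m_\sigma$ be $m$ conditioned on $\sigma(z)=\sigma$. For a subspace $U$ put $\varphi(\sigma,U)=m_\sigma\{U\subset V\}$. Then
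\begin{equation}\label{markov}
m_\sigma(U\subset V\mid z_0,\dots,z_{n+w-1})=\varphi\big(\sigma(T^nz),B_n(z)U\big).
\end{equation}
Let $d'$ be the largest dimension of a subspace $U$ with $\varphi(\sigma,U)>0$ for some $\sigma$. For distinct $U$ of dimension $d'$, the events $\{U\subset V\}$ are disjoint modulo $m_\sigma$. So $\varphi^*(\sigma)=\max_{\dim U=d'}\varphi(\sigma,U)$ is attained.

By \eqref{markov} and L\'evy's zero--one law, $\sup\varphi^*=1$. Taking $n=w$ in \eqref{markov}, so that $\sigma(T^nz)$ is uniformly distributed, we get $\varphi^*(\sigma)\le\int\varphi^*$ for every $\sigma$. Hence $\varphi^*=1$ a.e. So for a.e.\ $\sigma$ there is a unique $W(\sigma)$ of dimension $d'$ with $W(\sigma)\subset V$ $m_\sigma$-a.e. By the maximality of $d'$,
\begin{equation}\label{zero}
m_\sigma\{u\in V\}=0\qquad\text{for a.e. }\sigma\text{ and all }u\notin W(\sigma).
\end{equation}
Uniqueness and \eqref{markov} show that $W$ is a.e.\ invariant. We take the continuous version given by Lemma~\ref{finite}. It is a proper subspace, because $V$ is.

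We claim that, for large $\ell$,
\begin{equation}\label{drift}
\int\log|\tB_\ell(z)u|\,dm_\sigma(z)\ge(\lambda_1-\e/2)\ell\qquad\text{for all }\sigma\text{ and all unit }u\perp W(\sigma).
\end{equation}
Otherwise there are counterexamples $(\sigma_\ell,u_\ell)$ converging along a subsequence to some $(\sigma,u)$. Use the same coordinates $(z_j)_{j\ge w}$ for all the measures $m_{\sigma_\ell}$. The vectors $B_w(\sigma_\ell,z_w,\dots,z_{2w-1})u_\ell$ converge to a vector outside $W(T^wz)$ which is a function of $\sigma(T^wz)$. By \eqref{zero}, this vector lies almost surely outside $V(T^wz)$. Now \eqref{fast} at $T^wz$, together with \eqref{quot} and Fatou's lemma, gives a contradiction.

Fix $\ell$ satisfying \eqref{drift}, a state $\sigma$, and a unit vector $u\perp W(\sigma)$. The increments $\log|\tB_{(i+1)\ell}u|-\log|\tB_{i\ell}u|$ are bounded. Their conditional means given $z_0,\dots,z_{i\ell+w-1}$ are at least $(\lambda_1-\e/2)\ell$. Azuma's inequality gives the required bound for $m_\sigma$, uniformly in $\sigma$.
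\end{proof}

\begin{proof}[Proof of Theorem B(ii)]
We assume $\lambda_1>\lambda_2$ and use the notation of Section~\ref{s3}. Proposition~\ref{ldt}, applied to $B$ and $B^{\wedge2}$, gives $\int Q_\ell\,dm\le Ce^{-c\ell}$ for some $c\in(0,1)$. Take $\ell_k=\lceil2c^{-1}\log(k+1)\rceil$. Then \eqref{summ} holds. So does \eqref{sep}, since $\Delta(C_0L_k)\le k^{o(1)}$ and $n_k\ge k$. Proposition~\ref{transfer} gives \eqref{goal}.

Let $\mathcal E$ be the set of transcendental $\beta>1$ with the following property: for some $\delta>0$ and infinitely many $\ell$, there is a non-zero integer polynomial $\Phi$ of degree less than $\ell$ and height at most $e^\ell$ with $|\Phi(\beta)|<\exp(-e^{\delta\ell})$. Such a $\beta$ lies within $\exp(-e^{\delta\ell}/\ell)$ of a root of $\Phi$, and there are $e^{O(\ell^2)}$ such roots. Hence $\mathcal E$ has Hausdorff dimension zero. If $\beta\notin\mathcal E$ is transcendental and the $\omega_i$ lie in $\QQ(\beta)$, then clearing their denominators shows that $\Delta(\ell)\le e^{o(\ell)}$.
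\end{proof}

\subsection{Smooth curves of slow vectors}
From now on $A$ is $C^\infty$, and we make no Diophantine assumption. We first describe how a smooth curve can stay in $V$ along the flow. Fix an integer $q_0\ge1$ with $\beta^{q_0}>K^2$.

\begin{proposition}\label{rigid}
There is an invariant field of subspaces $W$, a $C^\infty$ function of $z_0,\dots,z_{w-1}$, with $W\subset V$ a.e.\ and with the following property. For $m$-a.e.\ $z$ and every $\gamma\in C^{q_0}(\RR,\CC^d)$,
\begin{equation}\label{trap}
\gamma(y)\in V(z+y)\ \Longrightarrow\ \gamma(y)\in W(z+y)\qquad\text{for a.e. }y.
\end{equation}
\end{proposition}

\begin{proof}
{\it Step 1: definition of $W$.}
Let $W(z)$ be the set of values $\gamma(0)$ of those $C^{q_0}$ curves for which $\{y:\gamma(y)\in V(z+y)\}$ contains $0$ and has density $1$ at $0$. It is a subspace of $V(z)$ depending only on $(z_j)_{j\ge0}$. The condition on $(z,\gamma)$ is Borel, so $W$ is universally measurable. The substitution
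\begin{equation}\label{subst}
\gamma(y)\longmapsto B(z+y/\beta)\gamma(y/\beta)
\end{equation}
shows that $W$ is invariant. Hence its dimension is a.e.\ a constant $d'$. Lebesgue's density theorem gives \eqref{trap} for every $z$. Changing $W$ on a null set preserves \eqref{trap} for a.e.\ $z$. By Lemma~\ref{finite}, it thus remains to show that $W$ is a.e.\ a function of finitely many coordinates.

Identify the Grassmannian of $d'$-planes with the manifold of orthogonal projections of rank $d'$, and write $\Pi(z)$ for the projection onto $W(z)$. Let $X_1$ be the set of $z$ for which $y\mapsto\Pi(z+y)$ agrees with a germ of $C^{q_0}$ curve in the Grassmannian on a set of density $1$ at $0$. Applying \eqref{trap} to curves representing a basis of $W(z)$, we see that $m(X_1)=1$.

For $z\in X_1$ let $J(z)$ be the $q_0$-jet at $0$ of this germ, and let $\Theta_z$ be its Taylor polynomial. They are uniquely determined and measurable. The jets form a manifold of some finite dimension $N$. Both $X_1$ and $J$ depend only on $(z_j)_{j\ge0}$. By \eqref{subst}, $TX_1=X_1$ and
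\begin{equation}\label{jet}
J(Tz)=\mathcal B_zJ(z),
\end{equation}
where $\mathcal B_z$ is a diffeomorphism of the jet manifold depending smoothly on $z_0,\dots,z_w$.

\smallskip
{\it Step 2: the past and the jet determine $W$.}
Let $H$ be the closed subgroup of those $c\in X$ for which $\Pi(\cdot+c)=\Pi$ a.e. We claim that there is a set $X_0\subset X_1$ of full measure such that
\begin{equation}\label{claim}
z,z'\in X_0,\quad z_j=z_j'\ (j<w),\quad J(z)=J(z')\quad\Longrightarrow\quad z'-z\in H.
\end{equation}
On $X_1$ the quantities
$$\delta_i(z)=\beta^i\,\Leb\big\{|y|\le\beta^{-i}:\ \|\Pi(z+y)-\Theta_z(y)\|>\beta^{-iq_0}\big\}$$
tend to $0$ as $i\to\infty$. By Egorov's theorem they do so uniformly on a set $\Omega$ with $m(\Omega)>1/2$. Let $X_0$ consist of the $z\in X_1$ with two properties. First, the backward orbit of $z$ visits $\Omega$ with frequency $m(\Omega)$. Second, the averages of $\|\Pi-\phi\|$ along the flow orbit of $z$ converge to its integral, for every $\phi$ in a countable dense set of continuous matrix functions.

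Let $z,z'$ be as in \eqref{claim}. By \eqref{jet}, $J(T^{-n}z)=J(T^{-n}z')$ for all $n\geq0$. Also
$$W(z+y)=B_n(T^{-n}z+\beta^{-n}y)\,W(T^{-n}z+\beta^{-n}y),$$
and the same formula holds for $z'$ with the same matrix. This matrix acts on each Grassmannian with Lipschitz constant at most $K^{2n}$. For infinitely many $n$ both $T^{-n}z$ and $T^{-n}z'$ lie in $\Omega$. For these $n$ and any fixed integer $a$, we obtain
$$\|\Pi(z+y)-\Pi(z'+y)\|\le2K^{2n}\beta^{-(n-a)q_0}$$
for all $|y|\le\beta^a$ outside a set of measure at most $2\beta^a\sup_\Omega\delta_{n-a}$. Letting $n\to\infty$ gives $\Pi(z+y)=\Pi(z'+y)$ for a.e.\ $y\in\RR$.

Put $c=z'-z$ and average $\|\phi(z'+y)-\phi(z+y)\|$ over $y$. Unique ergodicity and the second property of $X_0$ give $\|\phi(\cdot+c)-\phi\|_{L^1}\le2\|\Pi-\phi\|_{L^1}$. Letting $\phi\to\Pi$ in $L^1$ proves \eqref{claim}.

\smallskip
{\it Step 3: $H$ is large.}
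Let $G_n\simeq\TT^{rn}$ be the group of $c\in X$ supported in $[w,w+n)$. Choose $z\in X_1$ with $z+c\in X_0$ for a.e.\ $c\in G_n$. The non-negative coordinates of $T^{w+n}(z+c)$ do not depend on $c$. By \eqref{jet}, the map $c\mapsto J(z+c)$ is therefore defined and smooth on $G_n$.

On the open set where its rank is maximal, this map is a projection in local coordinates. By Fubini's theorem it is constant on some submanifold $Y$ of dimension at least $rn-N$ in which the points $c$ with $z+c\in X_0$ are dense. By \eqref{claim}, $Y-Y\subset H$. So the closed subgroup $H\cap G_n$ has codimension at most $N$ in $G_n$.

\smallskip
{\it Step 4: conclusion.}
Identify a finitely supported sequence $(v_j)_{j\ge w}$ in $\RR^r$ with $\sum_iv_{w+i}t^i\in\RR[t]^r$. Let $\mathfrak h$ be the space of those $v$ for which the line $\RR v$ projects into $H$. By Step 3, it has codimension at most $N$. If $c\in H$ is supported in $[w,\infty)$, then $B(z+T^{-1}c)=B(z)$, so that
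$$W(z+T^{-1}c)=B(z)^{-1}W(Tz+c)=W(z)\qquad\text{a.e.}$$
Thus $t\mathfrak h\subset\mathfrak h$. Being a submodule of finite codimension, $\mathfrak h$ contains $\Phi\cdot\RR[t]^r$ for some polynomial $\Phi\ne0$. Let $t^a$ be the lowest power occurring in $\Phi$.

Let $(k_j)$, with $k_j\in\ZZ^r$, be a non-trivial character at which $\Pi$ has a non-zero Fourier coefficient. It is orthogonal to $\mathfrak h$. Let $k_i$ be its last non-zero entry. If $i\ge w+a$, its pairing with $t^{i-w-a}\Phi(t)k_i\in\mathfrak h$ is a non-zero multiple of $|k_i|^2$, which is impossible. So $W$ is a.e.\ a function of $z_0,\dots,z_{w+a-1}$.
\end{proof}

\subsection{Growth along the line}
Proposition~\ref{rigid} concerns almost every flow orbit. We now pass to the particular orbit $\iota\RR$.

\begin{proposition}\label{growth}
Let $W$ be as in Proposition~\ref{rigid} and let $v:\RR\to\CC^d$ be $C^\infty$. For a.e.\ $x$ such that $v(x)\notin W(\iota x)$,
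$$\liminf_{n\to\infty}\frac1n\log|P_n(x)v(x)|\ge\mu.$$
\end{proposition}

\begin{proof}
We work on a unit interval with integer endpoints. Put $g_n(x)=\tB_n(\iota x)v(x)$. Then $|g_n|\le|P_nv|$, and we are concerned with the points where $g_0(x)\ne0$. Fix $\e>0$ and an integer $q>q_0$ with $\log(2K^2)<\e q\log\beta$. Let $\eta=1-1/\beta$, and let $h\in(0,1]$ be a small number chosen below.

\smallskip
{\it Step 1: most times are tame.}
Let $\mathcal F_n$ be the partition into dyadic intervals whose length lies in $(\frac12\eta h\beta^{-n},\eta h\beta^{-n}]$. These partitions are nested. Let $a_n$ be the left endpoint of the atom containing $x$, and put
$$\gamma_n(t)=g_n(a_n+h\beta^{-n}t)\quad(0\le t\le1),\qquad N_n=\|\gamma_n\|_\infty,\quad D_n=\|\gamma_n^{(q)}\|_\infty.$$
For some $\tau\in[0,\eta]$ we have
$$\gamma_{n+1}(t)=\tB_1\big(\iota(\beta^na_n+ht')\big)\gamma_n(t'),\qquad t'=\tau+t/\beta\in[0,1].$$
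All derivatives of $\tB_1\circ\iota$ are bounded on $\RR$. The derivatives of $\gamma_n$ of order less than $q$ are bounded by $C_qS_n$, where $S_n=\max(N_n,D_n)$. By Leibniz's rule, if $h$ is small enough,
$$N_{n+1}\le KS_n,\qquad D_{n+1}\le2K\beta^{-q}S_n.$$
Call $n$ \emph{tame} for $x$ if $N_n>0$ and $D_n\le N_n$. This depends only on the atom of $\mathcal F_n$. Suppose that $g_0(x)\ne0$ and that $k$ of the times $1,\dots,n$ are not tame. By \eqref{quot},
$$K^{-n}|g_0(x)|\le S_n\le(2K)^n\beta^{-qk}S_0.$$
So the times which are not tame have upper density at most $\e$.

At a tame time, $\gamma_n/N_n$ belongs to the set $\mathcal K$ of $C^{q-1}$ curves $\gamma:[0,1]\to\CC^d$ with $\|\gamma\|_\infty=1$ and $\operatorname{Lip}(\gamma^{(q-1)})\le1$. This set is compact in $C^{q-1}$. Every $\gamma\in\mathcal K$ has fewer than $q$ zeros. Otherwise Rolle's theorem, applied to the real components of $\gamma$ in all directions, would give $\|\gamma\|_\infty\le\|\gamma^{(q-2)}\|_\infty\le1/2$.

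\smallskip
{\it Step 2: tame curves grow.}
Define
\begin{gather*}
\chi_\ell(z,u)=\min\big\{1,\big(2-e^{-(\mu-\e)\ell}|\tB_\ell(z)u|\big)^+\big\},\\
\Psi_\ell(z)=\sup\int_0^1\chi_\ell\big(z+h(t-\tau),\gamma(t)\big)\,dt.
\end{gather*}
The supremum is over $\tau\in[0,1]$ and $\gamma\in\mathcal K$ such that $\gamma(t)\perp W(z+h(t-\tau))$ for all $t$; it is $0$ if there is no such pair. By compactness, $\Psi_\ell$ is upper semicontinuous.

We claim that $\Psi_\ell\to0$ $m$-a.e. Let $z$ satisfy \eqref{trap}, and suppose that \eqref{fast} holds at $z+y$, with $\tB_n$ in place of the distance, for a.e.\ $y$. Consider admissible pairs $(\tau_\ell,\gamma_\ell)$ converging along a subsequence to $(\tau,\gamma)$. For a.e.\ $y\in(-\tau,1-\tau)$, the vector $\gamma(\tau+y)$ is non-zero and orthogonal to $W(z+hy)$. By \eqref{trap} it lies outside $V(z+hy)$. Then \eqref{fast} shows that $\chi_\ell(z+hy,\gamma_\ell(\tau_\ell+y))=0$ for large $\ell$. Bounded convergence proves the claim.

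Fix $\ell$ with $\frac2\eta\int\Psi_\ell\,dm<\e$.

\smallskip
{\it Step 3: a law of large numbers.}
Put $Y_n(x)=\chi_\ell(T^n\iota x,g_n(x)/N_n)$ if $n$ is tame for $x$, and $Y_n(x)=0$ otherwise. The atom of $x$ corresponds to a set of parameters $t\in[0,1]$ of measure at least $\eta/2$. Also $\iota(\beta^na_n)=T^n\iota x-h\tau$ for some $\tau\in[0,1]$. Hence
$$\mathbb E(Y_n\mid\mathcal F_n)(x)\le\frac2\eta\Psi_\ell(T^n\iota x).$$
When $\iota x$ is generic, upper semicontinuity shows that the averages of the right side have upper limit at most $\e$.

On each atom of $\mathcal F_n$, the function $Z_n=Y_n-\mathbb E(Y_n\mid\mathcal F_n)$ is Lipschitz with constant $O(\beta^n)$. For $n'>n$ it is therefore within $O(\beta^{n-n'})$ of an $\mathcal F_{n'}$-measurable function. So $\mathbb E(Z_nZ_{n'})=O(\beta^{n-n'})$, and $\sum_{n<L}Z_n$ has variance $O(L)$. Chebyshev's inequality along $L=k^2$ and the boundedness of $Z_n$ give $\sum_{n<L}Z_n=o(L)$ a.e.

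It follows that, for a.e.\ $x$ with $g_0(x)\ne0$, all $n$ outside a set of upper density $2\e$ are tame and satisfy $Y_n(x)<1$. For these $n$,
$$|g_{n+\ell}(x)|\ge e^{(\mu-\e)\ell}N_n\ge e^{(\mu-\e)\ell}|g_n(x)|.$$
For the other $n$ we have $|g_{n+\ell}(x)|\ge K^{-\ell}|g_n(x)|$. By \eqref{quot},
$$\sum_{n<L}\log\frac{|g_{n+\ell}(x)|}{|g_n(x)|}=\ell\log|g_L(x)|+O(1).$$
As $|\mu|\le\log K$, we obtain $\liminf L^{-1}\log|g_L(x)|\ge\mu-\e-4\e\log K$. Now let $\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
For algebraic $\beta$ the theorem is contained in Theorem B(i). For transcendental $\beta$, take $\mu=\lambda_1$. Since $W$ is a proper subspace at every point, some vector of the standard basis lies outside $W(\iota x)$. Proposition~\ref{growth}, applied to these $d$ constant curves, gives \eqref{goal}.
\end{proof}

\section{When $M$ is only continuous}\label{s5}

Let $\beta>1$. Since $\QQ(\beta)$ contains only finitely many quadratic fields, there is a prime whose square root $\omega$ is not in $\QQ(\beta)$. Let $\mathcal P$ be the set of functions
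$$M(x)=\begin{pmatrix}2-e^{2\pi i\omega x}&0\\0&1\end{pmatrix}+E(x),$$
where $E$ is a trigonometric polynomial with frequencies in $\{a+b\omega:a,b\in\ZZ,\ b\ge1\}$ such that $E(0)=0$ and $\sup\|E\|<1/100$. Every element of the uniform closure $\overline{\mathcal P}$ has the form $A(x,\omega x)$ with $A:\TT^2\to\GL_2(\CC)$ continuous. Every $M\in\mathcal P$ satisfies $M(0)=\II$, and is regular by Theorem A or Theorem B(i).

\begin{lemma}\label{herman}
For $M\in\mathcal P$ we have $\lambda_1>0.6$ and $\lambda_1+\lambda_2<0.8$.
\end{lemma}

\begin{proof}
Take $\Gamma=\ZZ[\beta^{\pm1}]\oplus\omega\ZZ[\beta^{\pm1}]$, and let $\kappa(t)\in X$ be the character $\xi'+\omega\xi''\mapsto e^{2\pi it\xi''}$. The upper left entry $f$ of $B_n$ is $2^n$ plus a combination of characters with $\xi''>0$. So for each $z$, the function $t\mapsto f(z+\kappa(t))$ extends to a bounded holomorphic function in the upper half-plane, tending uniformly to $2^n$ as $\operatorname{Im}t\to\infty$. The logarithm of its modulus is at most the Poisson integral of its boundary values. Integrating in $z$ gives $\int\log|f|\,dm\ge n\log2$. Hence $\lambda_1\ge\log2$.

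Also $|\det M(x)|\le1.03\,|2-e^{2\pi i\omega x}|$, so $\lambda_1+\lambda_2\le\log2.06<0.8$.
\end{proof}

Let $I=\{x:1<|x|<\beta\}$. The sets $\beta^iI$ are pairwise disjoint.

\begin{lemma}\label{swap}
Let $M\in\mathcal P$ and $N\ge1$. Arbitrarily near $M$ there is an element of $\mathcal P$ whose products satisfy, for some $n\ge N$,
$$\Leb\{x\in I:\ \|P_{2n}(x)\|\ge e^{0.8n}\}<2^{-N}.$$
\end{lemma}

\begin{proof}
Let $\e>0$ satisfy $\sup\|E\|+3\e<1/100$, and let $L\ge\pi/\e$ be an integer. Take $x\in I$ such that $\iota x$ is generic and \eqref{reg} holds. The orbit of $\iota x$ visits each neighborhood of $0\in X$ with gaps $o(n)$. So there are times $j=j(n)=n+o(n)$ with
\begin{equation}\label{near}
\|M(\beta^{j+i}x)-\II\|<\e\qquad(0\le i<L).
\end{equation}
Let $P'=P_j(x)$ and $P''=P_{2n-j-L}(\beta^{j+L}x)$. By \eqref{reg} and Lemma~\ref{upper}, both have norm $e^{\lambda_1n+o(n)}$ and determinant of modulus $e^{(\lambda_1+\lambda_2)n+o(n)}$. So both have singular values $e^{\lambda_1n+o(n)}$ and $e^{\lambda_2n+o(n)}$.

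Choose a unitary $U$ which sends the major axis of the image of $P'$ to the direction least expanded by $P''$. By Lemma~\ref{herman}, for large $n$,
\begin{equation}\label{small}
\|P''UP'\|=e^{(\lambda_1+\lambda_2)n+o(n)}<e^{0.8n}.
\end{equation}
Write $U=R^L$ with $R$ unitary and $\|R-\II\|\le\e$.

The strict inequalities \eqref{near} and \eqref{small} persist near $x$, with the same $j$ and $R$. So for some large $n\ge N$ there are finitely many disjoint compact intervals $I_k\subset I$, missing less than $2^{-N}$ of the measure of $I$, on each of which they hold with fixed $j_k$ and $R_k$. Define $E_0$ on the compact set
$$S=\{0\}\cup\bigcup_k\bigcup_{0\le i<2n}\beta^iI_k$$
as follows: $E_0=R_k-M$ on $\beta^iI_k$ for $j_k\le i<j_k+L$, and $E_0=0$ elsewhere. It is continuous, and $\|E_0\|\le2\e$. The product of length $2n$ formed with $M+E_0$ has norm less than $e^{0.8n}$ on each $I_k$. The same is true for any function close enough to $M+E_0$ on $S$.

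The map $x\mapsto(x,\omega x)$ embeds $S$ in $\TT^2$. By the theorems of Tietze and Weierstrass, $E_0$ is a uniform limit on $S$ of trigonometric polynomials $E_1$ with frequencies in $\ZZ+\omega\ZZ$, with $E_1(0)=0$ and $\sup_\RR\|E_1\|\le3\e$. Given $E_1$, choose integers $a,b$ with $b$ large and $a+b\omega$ close to $0$. Then $M+e^{2\pi i(a+b\omega)x}E_1$ belongs to $\mathcal P$, lies within $3\e$ of $M$, and is as close to $M+E_1$ on $S$ as we wish.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\mathcal U_N^-$ be the set of $M\in\overline{\mathcal P}$ such that, for some $n\ge N$, the inequality $n^{-1}\log\|P_n\|<0.4$ holds on $I$ outside a set of measure less than $2^{-N}$. Define $\mathcal U_N^+$ in the same way with the inequality $n^{-1}\log\|P_n\|>0.6$. These sets are open. Lemma~\ref{swap} shows that $\mathcal U_N^-$ is dense. By regularity and Lemma~\ref{herman}, $\mathcal U_N^+$ contains $\mathcal P$.

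By Baire's theorem, some $M$ belongs to all these sets. The Borel--Cantelli lemma gives the two inequalities of Theorem C a.e.\ on $I$. The upper and lower limits are invariant under $x\mapsto\beta x$, so the inequalities hold a.e.\ on $\RR$.
\end{proof}

\section{Multiperiodic functions}\label{s6}

As in \cite{FSS}, put $G(x)=(F(x),F(x/\beta),\dots,F(x/\beta^{d-1}))^t$. Equation \eqref{multi} gives $G(\beta x)=M(x)G(x)$, where $M(x)$ is the companion matrix with first row
$$\big(f_1(x),f_2(x/\beta),\dots,f_d(x/\beta^{d-1})\big).$$
This matrix is $\beta$-adapted, and $\det M(x)=\pm f_d(x/\beta^{d-1})$.

\begin{proof}[Proof of Theorem D]
In all three cases $M$ is regular, by Theorem A or Theorem B. Since $G(\beta^nx)=P_n(x)G(x)$, the limit exists a.e.\ by Corollary~\ref{ose}.

Now let $\beta$ be transcendental, let $f_d$ have no zero, and let the $f_j$ and $F\not\equiv0$ be smooth. For each exponent $\mu$, let $W_\mu$ be given by Proposition~\ref{rigid}, and let $\pi_\mu$ be the projection onto $W_\mu^\perp$. The function $G_\mu(x)=\pi_\mu(\iota x)G(x)$ is smooth. By \eqref{quot},
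$$K^{-1}|G_\mu(x)|\le|G_\mu(\beta x)|\le K|G_\mu(x)|.$$
If $G_\mu$ vanishes at some $x_0\ne0$, it vanishes at all the points $x_0/\beta^n$, and so it is flat at $0$. Then $|G_\mu(x)|\le K^n|G_\mu(x/\beta^n)|\to0$ for every $x$. Thus $G_\mu$ either vanishes identically or has no zero in $\RR\setminus\{0\}$.

Let $\mu$ be the largest exponent with $G_\mu\not\equiv0$. It exists because $W_{\lambda_d}=\{0\}$. By Proposition~\ref{growth}, the limit is at least $\mu$ a.e. If $\mu=\lambda_1$, Lemma~\ref{upper} gives equality. Otherwise let $\mu'$ be the next larger exponent. Then $G(x)\in W_{\mu'}(\iota x)$ for all $x$. The continuous cocycle $B(\II-\pi_{\mu'})$ has top exponent at most $\mu$, and Lemma~\ref{upper} applied to it again gives equality.
\end{proof}

\begin{remark}
For algebraic $\beta$ we assert only the existence of the limit, which is one of the $\lambda_i$ when $G(x)\neq0$. In the Pisot case its constancy is deduced in \cite{FSS} from invariance under $x\mapsto\beta x$. That map is not ergodic on $\RR$, so we have not relied on this argument.
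\end{remark}

\begin{example}
Let $\varrho$ be the self-similar measure of the maps $x\mapsto(x+a)/\beta$ and $x\mapsto(x+b)/\beta^2$, with $a,b\in\ZZ$ and weights $p,1-p\in(0,1)$. Its Fourier transform satisfies \eqref{multi} with $f_1(x)=pe^{2\pi iax}$ and $f_2(x)=(1-p)e^{2\pi ibx}$. By Theorem D,
$$\frac1n\log\big(|\widehat\varrho(\beta^nx)|+|\widehat\varrho(\beta^{n-1}x)|\big)$$
converges a.e.\ for every $\beta>1$ and every $p$. In \cite{FSS} this example required $\beta$ to be a Pisot number with $(1+p)/(1-p)<1/\rho$.
\end{example}

\end{document}
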